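\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ext}{{\hookrightarrow}}
\newcommand{\res}{{\hookleftarrow}}
\newcommand{\sub}{{\sqsubseteq}}
\newcommand{\uns}{{\sqsupseteq}}
\newcommand{\simi}{{\leftrightarrows}}
\newcommand{\bis}[1]{\mathrel{\underline{\leftrightarrow}_{#1}}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\R}{\mathfrak R}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\lan}[1]{\mathcal L_{#1}}
\newcommand{\w}[1]{\mbox{\texttt{#1}}}

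\title{Bisimulations and Modal Logics for Higher Dimensional Automata:\\
A Short Proof by Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zouari, van Glabbeek and Ziemia\'nski found a spectrum of equivalences on
higher-dimensional automata, lying strictly between ST- and hereditary
history-preserving bisimilarity, and characterised each by a modal logic.
We reprove their modal characterisations and all their strict inclusions.
The main simplification is a folding lemma, which reduces four of our five
separating examples to lists of at most seven cells of a cube. The proof
determines the whole spectrum: there are exactly eleven equivalences. This
answers their open question and corrects two of the coincidences they state.
\end{abstract}

\section{Introduction}

In a higher-dimensional automaton (HDA) \cite{Pratt,vG06}, a run is a path
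through a complex of cubes, and each step starts or ends an event.
Bisimulations on HDAs relate such paths. An ST-bisimulation only has to match
their extensions. A hereditary history-preserving (hhp) bisimulation must also
match restrictions to prefixes and exchanges of adjacent steps \cite{vG06}.

Following earlier work on a logic for ST-bisimilarity \cite{ZZF}, Zouari, van
Glabbeek and Ziemia\'nski \cite{ZGZ} divide the exchanges into subsumption
($\sub$), unsubsumption ($\uns$) and similarity ($\simi$). With restriction
($\res$) this makes four optional clauses, and each set $I$ of clauses defines
an equivalence $\bis I$. Their result has two halves: these equivalences form a
spectrum with many strict inclusions, and each is characterised by the matching
fragment of one modal logic. We prove both halves from the definitions.

\medskip\noindent
\textbf{The spectrum by folding.}
Most of the work in \cite{ZGZ} concerns the spectrum, and we know of no other
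proof of it. That proof uses six separately designed constructions, one of them
an infinite family. We obtain all but one of our examples from a single recipe.
Glue two patches to a cube to get $\X$, and a third to get $\Y$. The third patch
can be folded onto either of the others, and the two folds together give a
bisimulation, provided no path needs both. The HDAs are specified by a few words
over $\{\w0,\w*,\w1\}$, and every verification can be done on these words.

The shape of the examples goes back to the absorption law \cite{vGG}, and
obtaining bisimulations by lifting along maps is the idea of open maps
\cite{JNW}. Particular folds and colourings of paths already occur in the last
two examples of \cite[Section~5]{ZGZ}. Our first two examples are modelled on
the first two there.

\medskip\noindent
\textbf{The modal characterisation.}
The logical half, \cite[Theorem~6.7]{ZGZ}, is the infinitary Hennessy--Milner
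theorem \cite{HM,Milner} with labels on states. We prove it in a few lines by
working with definable sets, which removes the argument by contradiction and the
enumeration of successors. The gain here is only one of presentation: this view
of bisimulation is known, for instance from Ranzato and Tapparo \cite{RT}, and
we claim no new idea for this half.

\paragraph*{Contributions}
\begin{itemize}
\item We give a short, self-contained proof of all strict inclusions and modal
characterisations of \cite{ZGZ}.
\item We show that ${\bis I}\subseteq{\bis J}$ holds exactly when $J$ is
contained in $I$, in $\{\uns,\simi\}$ or in $\{\uns,\res\}$. In particular,
semi-history-preserving bisimilarity differs from its hereditary version, which
settles the question left open in \cite{ZGZ}.
\item We show that two coincidences stated there, Theorems~5.4 and~5.5, do not
hold (Remark~\ref{rem:correction}). The other coincidences are reproved.
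\end{itemize}

\noindent
\textbf{Organisation of the paper.}
Sections~\ref{sec:hda}--\ref{sec:trace} fix the notions of HDA, path and
ST-trace. Section~\ref{sec:bis} states the classification and constructs all the
bisimulations it needs. Section~\ref{sec:logic}, which is independent of the
earlier sections, proves the Hennessy--Milner theorem. Section~\ref{sec:modal}
applies it to HDAs and finishes the classification with distinguishing formulas.

\section{Higher-dimensional automata}\label{sec:hda}

Let $\Sigma$ be a set of actions. As in \cite{ZGZ}, the separating examples use
four distinct actions $a,b,c,d\in\Sigma$. We describe presheaves over the
precube category by generators and relations.

\begin{definition}
A \emph{precubical set} is a set of \emph{cells}, each having a dimension $n$
and a label in $\Sigma^n$. A cell $x$ of dimension $n$ has \emph{lower faces}
$\delta^0_ix$ and \emph{upper faces} $\delta^1_ix$ for $1\le i\le n$. Their
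label is that of $x$ without its $i$th letter, and
$\delta^k_i\delta^l_j=\delta^l_{j-1}\delta^k_i$ for $i<j$. We call $x$ a
\emph{coface} of each of its faces. An \emph{HDA} is a precubical set with an
initial cell of dimension $0$. A \emph{map} of HDAs is a function on cells that
preserves labels, the operations $\delta^k_i$ and the initial cell.
\end{definition}

\section{Paths in HDAs}\label{sec:paths}

\begin{definition}
A \emph{path} is a sequence $\alpha=(x_0,\varphi_1,x_1,\dots,\varphi_n,x_n)$ in
which $x_0$ is initial and each $\varphi_j$ is either an \emph{up-step} $d^0_i$,
with $x_{j-1}=\delta^0_ix_j$, or a \emph{down-step} $d^1_i$, with
$x_j=\delta^1_ix_{j-1}$. We write $\alpha|_k$ for its prefix with $k$ steps and
$*$ for concatenation. If $\alpha$ is a prefix of $\beta$, we write
$\alpha\mathrel\ext\beta$ (\emph{extension}) and $\beta\mathrel\res\alpha$
(\emph{restriction}).
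\end{definition}

\begin{definition}[\cite{vG06,ZGZ}]\label{def:swap}
A \emph{swap at $\ell$} turns one path into another by rewriting the segment
$(\varphi_\ell,x_\ell,\varphi_{\ell+1})$ according to one of the following
rules, where $i<j$:
\begin{align*}
(d^0_i,x,d^0_j)&\ \simi\ (d^0_{j-1},x',d^0_i), &
(d^1_j,x,d^1_i)&\ \simi\ (d^1_i,x',d^1_{j-1}),\\
(d^1_{j-1},x',d^0_i)&\ \sub\ (d^0_i,x,d^1_j), &
(d^1_i,x',d^0_{j-1})&\ \sub\ (d^0_j,x,d^1_i).
\end{align*}
The first row, in either direction, gives \emph{similarity} $\simi^\ell$. The
second gives \emph{subsumption} $\sub^\ell$ from left to right and
\emph{unsubsumption} $\uns^\ell$ from right to left. A \emph{move} is an
extension, a restriction or a swap.
\end{definition}

In a similarity, the exchanged cells $x,x'$ are faces of a neighbouring cell,
which lies on both paths. A subsumption acts on a \emph{valley}, that is, a
down-step followed by an up-step. We call $x_{\ell-1}$ and $x_{\ell+1}$ the
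\emph{rims} of the valley. Its middle cell $x'$ is replaced by a \emph{filler}:
any cell $x$ that has the first rim as a lower face and the second as an upper
face, with indices as in the rules. Then $x'$ is a face of a face of $x$. A
valley can have several fillers, or none.

\section{ST-trace}\label{sec:trace}

Along a path, keep a list of running events. An up-step $d^0_i$ inserts a fresh
event at place $i$, and a down-step $d^1_i$ removes the event at place $i$. The
label of the current cell gives the actions of the listed events.

\begin{definition}
The \emph{ST-trace} $\ST(\alpha)$ has one entry for each step of $\alpha$. It is
$a^+$ if the step starts an event with action $a$, and $a^p$ if it ends an event
with action $a$ that was started by step $p$.
\end{definition}

The indices in Definition~\ref{def:swap} are such that a swap exchanges two
adjacent steps of different events, and leaves the lists before and after these
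steps unchanged. So a down-step can be swapped leftwards until it meets the start
of its own event, which is how $p$ is defined in \cite{vG06,ZGZ}. Maps of HDAs
preserve ST-traces and moves.

\begin{observation}\label{obs:det}\leavevmode
\begin{enumerate}
\item Each $\tau\in\{\uns^\ell,\simi^\ell\}$ is a partial function on paths. The
trace $\ST(\alpha)$ determines whether $\tau\alpha$ is defined. If it is, then
$\ST(\alpha)$ determines $\ST(\tau\alpha)$, and
$\tau(\alpha*\gamma)=(\tau\alpha)*\gamma$.
\item Two extensions of a path by one down-step are equal if their ST-traces are.
\end{enumerate}
\end{observation}

Indeed, $\simi^\ell$ applies when steps $\ell$ and $\ell+1$ are two starts or two
ends, and $\uns^\ell$ when they are a start and then the end of another event.
The replacement cell is a prescribed face of a neighbour, and the identities for
$\delta$ ensure that the result is a path. In the trace, two entries are
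exchanged and the references to them are updated. For~(2), the last entry of the
trace names the event that ends.

\section{Bisimulations for Higher Dimensional Automata}\label{sec:bis}

\begin{definition}[\cite{ZGZ}]\label{def:bis}
Let $I\subseteq\{\sub,\uns,\simi,\res\}$. An \emph{$I$-move} is an extension or
a move of a kind in $I$. An \emph{$I$-bisimulation} between $\X$ and $\Y$ is a
relation between their paths such that
\begin{enumerate}
\item the paths of length $0$ are related;
\item related paths have the same ST-trace;
\item each $I$-move from either of two related paths can be answered from the
other by a move of the same kind (at the same position, for a swap) so that the
results are related.
\end{enumerate}
We write $\X\bis I\Y$ if there is one.
\end{definition}

In the third clause it suffices to consider extensions by one step. The following
names are used in \cite{ZGZ}; the sets in the second row are the hereditary ones.
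\[
\begin{array}{lllll}
\text{ST: }\emptyset & & \text{shp: }\{\sub\} & \text{qhp: }\{\sub,\simi\}
 & \text{hp: }\{\sub,\uns,\simi\}\\
\text{reST: }\{\simi,\res\} & \text{ureST: }\{\uns,\simi,\res\}
 & \multicolumn{3}{l}{\text{hshp, hqhp, hhp: the sets above with $\res$ added}}
\end{array}
\]

\begin{theorem}\label{th:spectrum}
For $I,J\subseteq\{\sub,\uns,\simi,\res\}$,
\[
{\bis I}\subseteq{\bis J}
\quad\Longleftrightarrow\quad
J\subseteq I\ \text{ or }\ J\subseteq\{\uns,\simi\}\ \text{ or }\
J\subseteq\{\uns,\res\}.
\]
\end{theorem}

Thus six sets of clauses give ST-bisimilarity. The other ten give distinct,
strictly finer equivalences, ordered by reverse inclusion of the sets. This
contains every strict inclusion of \cite[Figure~3]{ZGZ}. The proof is completed
in Section~\ref{sec:modal}.

We begin with the coincidences. The use of prefixes below follows \cite{ZGZ};
starting from the largest ST-bisimulation makes their inductive closure
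constructions unnecessary.

\begin{proposition}\label{prop:collapse}
If $\X\bis\emptyset\Y$, then $\X\bis{\{\uns,\simi\}}\Y$ and
$\X\bis{\{\uns,\res\}}\Y$.
\end{proposition}
\begin{proof}
Let $\sim$ be the union of all $\emptyset$-bisimulations between $\X$ and $\Y$,
which is again one. Let $\tau\in\{\uns^\ell,\simi^\ell\}$. By
Observation~\ref{obs:det}(1), the pairs $(\tau\alpha,\tau\beta)$ with
$\alpha\sim\beta$ have equal traces and inherit the answers to extensions from
$(\alpha,\beta)$. Adding them to $\sim$ therefore gives a
$\emptyset$-bisimulation, so they already belong to $\sim$. Hence $\sim$ is a
$\{\uns,\simi\}$-bisimulation.

Now let $\R$ relate paths $\alpha,\beta$ of equal length if
$\alpha|_k\sim\beta|_k$ for all $k$. It matches restrictions and one-step
extensions. Let $\alpha\mathrel\R\beta$ and let $\tau=\uns^\ell$ be defined on
them. We need $(\tau\alpha)|_k\sim(\tau\beta)|_k$ for all $k$. For $k<\ell$ these
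prefixes are $\alpha|_k$ and $\beta|_k$. For $k>\ell$ they are $\tau(\alpha|_k)$
and $\tau(\beta|_k)$, and the first paragraph applies. Finally,
$(\tau\alpha)|_\ell$ extends $\alpha|_{\ell-1}$ by a down-step. The relation
$\sim$ answers this from $\beta|_{\ell-1}$, and by Observation~\ref{obs:det}(2)
the answer is $(\tau\beta)|_\ell$.
\end{proof}

It remains to find, for each clause, HDAs that are bisimilar with respect to the
other three and can be told apart with its help.

The \emph{$n$-cube}, for $n\le4$, is the HDA whose cells are the words in
$\{\w0,\w*,\w1\}^n$. The coordinates belong to $a,b,c,d$, in this order, and the
symbols mean not started, running and ended. The face $\delta^k_i$ replaces the
$i$th star by $k$, and the initial cell is $\w0\cdots\w0$.

\begin{definition}\label{def:pattern}
A \emph{pattern} is a set $D$ of cells of a cube, with marked elements $z_1,z_2$
of the same dimension $m$, such that
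\begin{enumerate}
\item[(P1)] each cell of $D$ has dimension $m$ or $m+1$;
\item[(P2)] no cell of $D$ has both a lower and an upper face in $D$.
\end{enumerate}
A \emph{patch} over $E\subseteq D$ consists of a fresh copy of each $t\in E$. Its
face $\delta^k_i$ is the copy of $\delta^k_it$ if $\delta^k_it\in E$, and
otherwise the \emph{original} cell $\delta^k_it$ of the cube.

The pattern defines two HDAs. The first, $\X$, is the cube with a patch
$\{t^{(k)}\}$ over $D\setminus\{z_k\}$ for each $k=1,2$. The second, $\Y$, is
$\X$ with a third patch $\{\hat t\,\}$ over $D$. The cells $\hat t$, and the
paths of $\Y$ that contain one, are \emph{new}. The other cells and paths are
those of $\X$, and are \emph{old}.
\end{definition}

By (P1), a face of a face of a copy is original, so $\X$ and $\Y$ are HDAs. Every
coface of a copy lies in the same patch. In particular, copies of dimension $m+1$
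have no cofaces.

Fix $I$. A path \emph{exposes} $z_k$ if it ends in $\hat z_k$ and the word $z_k$
contains a $\w0$, or if $\sub\in I$ and $\hat z_k$ is a rim of one of its
valleys. A path that avoids $\hat z_k$ certainly does not expose $z_k$.

\begin{lemma}[Folding]\label{lem:fold}
Suppose that the set of new paths is $N_1\cup N_2$, where no path in $N_k$
exposes $z_k$, and each $I$-move from $N_k$ leads to $N_k$ or to an old path.
Then $\X\bis I\Y$.
\end{lemma}
\begin{proof}
Define the fold $\rho_k\colon\Y\to\X$ to fix $\X$, to send $\hat z_k$ to $z_k$,
and to send every other $\hat t$ to $t^{(k)}$. It is a map of HDAs. Let
\[
\R=\{(\rho_k\alpha,\alpha)\mid k\in\{1,2\},\ \alpha\text{ is old or }
\alpha\in N_k\}.
\]
Related paths have the same trace. A move from $\alpha$ to $\alpha'$ is answered
by its image under a fold. If $\alpha\in N_k$, use $\rho_k$. If $\alpha$ is old,
both folds fix it, so use a $\rho_j$ for which $\alpha'$ is old or in $N_j$.

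Conversely, it suffices to show that each $I$-move from $\rho_k\alpha$
\emph{lifts}, that is, is the image of such a move from $\alpha$. This is clear
if $\alpha$ is old, so let $\alpha\in N_k$. Restrictions, similarities,
unsubsumptions and down-steps lift, as they are determined by traces. Two cases
remain.

\emph{An up-step to a cell $w$.} If $\alpha$ ends in an old cell, the same step
is a lift. Otherwise $\alpha$ ends in some $\hat s$. Here $s\ne z_k$, since an
up-step needs a $\w0$ and $z_k$ is not exposed. So $w$ is a coface of $s^{(k)}$,
hence $w=t^{(k)}$ for some $t$, and the step to $\hat t$ is a lift.

\emph{A subsumption with filler $w$.} If both rims of the valley in $\alpha$ are
old, $w$ fills it too. Otherwise one rim is some $\hat s$, with $s\ne z_k$. Again
$w=t^{(k)}$, and $\hat s$ is the corresponding face of $\hat t$. By (P2), the
other rim in $\rho_k\alpha$ is an original cell outside $D$. That cell is its own
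only preimage under $\rho_k$, and is the corresponding face of $\hat t$ as well.
So $\hat t$ fills the valley in $\alpha$.
\end{proof}

Let $\X_p,\Y_p$ be the HDAs defined by row $p$ of the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|l|c|}
\hline
$p$ & $z_1$ & $z_2$ & other cells of $D$ & omitted clause\\
\hline
1 & \w{1*} & \w{1*} & none & $\sub$\\
2 & \w{1*00} & \w{10*0} & $q=\w{1**0}$ & $\simi$\\
3 & \w{1**1} & \w{*1*1} & $q=\w{***1}$ & $\uns$\\
4 & \w{10*0} & \w{01*0} &
 $q=\w{**00}$, \w{1*00}, \w{1**0}, \w{*100}, \w{*1*0} & $\uns$\\
\hline
\end{tabular}
\end{center}
Each row is a pattern: in rows 3 and 4 the cell $q$ has no lower face in $D$, and
no other cell of any row has an upper face in its $D$.

\begin{proposition}\label{prop:patterns}
For $p=1,\dots,4$ we have $\X_p\bis I\Y_p$, where $I$ consists of the three
clauses not omitted in row $p$.
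\end{proposition}
\begin{proof}
We apply Lemma~\ref{lem:fold}.

\emph{Row 1.} Nothing is ever exposed, as $\sub\notin I$ and \w{1*} contains no
$\w0$. Let $N_1=N_2$ consist of all new paths.

\emph{Row 2.} Every new path starts $b$ or $c$. Put it in $N_1$ if the first of
these to start is $c$, and in $N_2$ if it is $b$. Paths in $N_k$ avoid
$\hat z_k$. Only a similarity can exchange two starts, so no $I$-move leads from
one class to the other.

\emph{Rows 3 and 4.} Besides $\hat q$, in which $a$ and $b$ are both running,
the new cells form two sets. In those of $H_1\ni\hat z_1$, the event $a$ has
ended and $b$ has not; in those of $H_2\ni\hat z_2$ it is the other way round. No
path meets both sets. Let $N_k$ consist of the new paths that contain $\hat q$ or
avoid $H_k$. Then every new path lies in $N_1\cup N_2$.

A path through $\hat q$ exposes neither marked cell. In row~3, the word $z_k$
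contains no $\w0$ and only down-steps follow $\hat q$. In row~4, no path contains
both $\hat q$ and $\hat z_k$. Subsumptions and similarities only remove cells
that have a coface, so they keep $\hat q$. A restriction that removes $\hat q$
gives an old path, since $\hat q$ is the first new cell.

Any other $\alpha\in N_k$ has all its new cells in $H_{3-k}$, so it does not
expose $z_k$. Suppose an $I$-move leads from $\alpha$ to a new path $\alpha'$.
Then the two share a new cell. This is clear unless the move is a swap that
exchanges two new cells. In that case it is a similarity by (P1), and the common
coface of those cells is new and lies on both paths. Hence $\alpha'$ meets
$H_{3-k}$, so it avoids $H_k$ and lies in $N_k$.
\end{proof}

For the clause $\res$ we decorate the $3$-cube. An \emph{index} is an element of
$\{1,2,3\}$. An \emph{option} is a pair $(e,S)$ of an action and a set of
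indices. The HDA $\X_5$ uses the options
\[
(c,\{1\}),\qquad(c,\{2\}),\qquad(d,\{1\}),
\]
and $\Y_5$ uses these and $(c,\{1,2\})$. In both, a cell is a word in
$\{\w0,\w*,\w1\}^3$, together with an index $i$ if the word begins with \w{**},
and an option $(e,S)$ if it ends with \w{*}. For the word \w{***} we require
$i\in S$. The three coordinates have actions $a,b,e$. Faces are taken on the
word, dropping any decoration that is no longer called for.

The cells of a path that carry an index are consecutive and carry the same one,
and likewise for options. So a path is a sequence of words, determined by its
trace, with at most one index and at most one option. The only constraint on the
index is that $i\in S$ if \w{***} occurs. An extension or swap is just such a move
on the words that leaves unchanged each decoration present both before and after.
For swaps this holds because the four cells involved are all obtained from the
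largest of them by taking faces.

\begin{proposition}\label{prop:five}
$\X_5\bis{\{\sub,\uns,\simi\}}\Y_5$.
\end{proposition}
\begin{proof}
Relate each path without an option to itself. Relate paths with options $(e,S)$
and $(e,S')$ if they have the same trace and their indices $i,i'$, if present,
satisfy $i\in S\Leftrightarrow i'\in S'$.

From a pair of the first kind, copy each swap or one-step extension, unless it
chooses the option $(c,\{1,2\})$. Answer that step with $(c,\{2\})$ if the path
has index $2$, and with $(c,\{1\})$ otherwise.

From a pair of the second kind, the options persist. Answer with the same move on
words. If the move introduces an index, choose the answering index so that
$i\in S\Leftrightarrow i'\in S'$. This is possible because the set in each option
is a nonempty proper subset of $\{1,2,3\}$.

In all cases the answer meets the constraint at \w{***} because the given move
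does.
\end{proof}

\section{Generalised bisimulation logic}\label{sec:logic}

In this section $I$ and $M$ are arbitrary sets.

\begin{definition}[\cite{ZGZ}]
An \emph{$(I,M)$-system} is a set $A$ with an initial element, a labelling
$\lambda\colon A\to M$ and relations ${\ltimes_i}\subseteq A\times A$ for
$i\in I$. A \emph{bisimulation} between two systems relates their initial
elements, relates only elements with equal labels, and has the \emph{transfer
property}: each $\ltimes_i$-successor of either member of a related pair is
related to some $\ltimes_i$-successor of the other.
\end{definition}

In \cite{ZGZ} the initial label is also prescribed; we do not need this.

\begin{definition}[\cite{ZGZ}]
Formulas are given by
\[
F::=\top\mid\neg F\mid\textstyle\bigwedge_{j\in J}F_j\mid\Lambda m\mid\dia iF
\qquad(m\in M,\ i\in I,\ J\text{ any set}).
\]
The Boolean connectives have their usual meaning. An element satisfies
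$\Lambda m$ if its label is $m$, and $\dia iF$ if some $\ltimes_i$-successor
satisfies $F$. A system satisfies the formulas that its initial element does.
\end{definition}

\begin{theorem}\label{th:hm}
Two $(I,M)$-systems $A$ and $B$ are bisimilar iff they satisfy the same formulas.
\end{theorem}
\begin{proof}
Call $U\subseteq A\sqcup B$ \emph{definable} if it is the set of elements
satisfying some formula. Write $\dia iU$ for the set of elements with a
$\ltimes_i$-successor in $U$. By the grammar, the definable sets form the least
family that contains each $\lambda^{-1}(m)$ and is closed under complements,
arbitrary intersections and each $\dia i$.

($\Rightarrow$) Given a bisimulation, the sets that separate no related pair form
such a family; closure under $\dia i$ follows from the transfer property. So no
definable set separates the initial elements.

($\Leftarrow$) Write $\alpha\equiv\beta$ if no definable set separates $\alpha$
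from $\beta$. Each class $[\alpha]$ is definable, being the intersection of the
definable sets that contain $\alpha$. If $\alpha\equiv\beta$ and
$\alpha\ltimes_i\alpha'$, then the definable set $\dia i[\alpha']$ contains
$\alpha$, and hence $\beta$. This is the transfer property. As $\equiv$ is
symmetric and respects labels, its restriction to $A\times B$ is a bisimulation.
\end{proof}

\section{Modal characterisations}\label{sec:modal}

Let $I\subseteq\{\sub,\uns,\simi,\res\}$ again. The paths of an HDA, labelled by
their ST-traces, form a system whose initial element is the path of length $0$.
Its relations are $\ext$ and those among $\sub^\ell,\uns^\ell,\simi^\ell,\res$
whose kind is in $I$. Let $\lan I$ be its logic. Bisimulations between these
systems are exactly the $I$-bisimulations, so Theorem~\ref{th:hm} gives the
following, with no restriction on branching or autoconcurrency.

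\begin{theorem}\label{th:modal}
For every $I$ and all HDAs $\X,\Y$, we have $\X\bis I\Y$ iff $\X$ and $\Y$
satisfy the same $\lan I$-formulas. In particular, the full logic characterises
hhp-bisimilarity.\qed
\end{theorem}

We now distinguish the five pairs of Section~\ref{sec:bis}. No action starts
twice on any of their paths, so we write $a^-$ for the end of $a$. For a sequence
$u$ of starts and ends, we abbreviate ``extend by $u$'' and ``restrict to length
$k$'' as
\[
\dia uF:=\bigvee_m\bigl(\Lambda m\wedge\dia\ext(\Lambda(mu)\wedge F)\bigr),
\qquad
\dia{\res_k}F:=\dia\res\Bigl(F\wedge\bigvee_{|m|=k}\Lambda m\Bigr).
\]
The first disjunction ranges over the traces $m$ for which $mu$ is a trace in
which no action starts twice. Each displayed formula below holds in $\Y_p$ and
fails in $\X_p$. For $p=2,3,4$ the reason is the same: only the third patch
contains copies of both $z_1$ and $z_2$.

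\begin{example}[$p=1$]\label{ex:one}
Take the $\lan{\{\sub\}}$-formula
\[
\dia{a^+a^-b^+}\neg\dia{\sub^2}\top.
\]
In the square $\X_1$ the valley has the filler \w{**}. In $\Y_1$ the path can end
in the new edge, which has no coface.
\end{example}

\begin{example}[$p=2$]
Let $G$ be either $\dia{\sub^2}\top$ or $\dia{\res_3}\dia{d^+}\top$, and take
\[
\dia{a^+a^-b^+c^+}\bigl(\neg G\wedge\neg\dia{\simi^3}G\bigr).
\]
This lies in $\lan{\{\sub,\simi\}}$ or $\lan{\{\simi,\res\}}$, respectively. The
first modality chooses $q$ or one of its copies. The cell $x_3$ is its face over
$z_1$, and after $\simi^3$ its face over $z_2$. Either version of $G$ asks for a
coface of $x_3$ that is present in the cube but lies outside $D$, so it holds iff
$x_3$ is original. The formula thus says that both faces are copies.
\end{example}

\begin{example}[$p=3$]\label{ex:three}
Let $G=\dia{\uns^5}\dia{\sub^5}\dia{\sub^4}\top$, and take the
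$\lan{\{\sub,\uns\}}$-formula
\[
\dia{a^+b^+d^+d^-c^+}\bigl(\neg\dia{a^-}G\wedge\neg\dia{b^-}G\bigr).
\]
The first modality chooses $x_5$ to be $q$ or one of its copies. The step $a^-$
or $b^-$ leads to its face $x_6$ over $z_1$ or $z_2$. The moves $\uns^5,\sub^5$
replace $x_5$ by any cell over $q$ that has $x_6$ as a face. The move $\sub^4$
needs the filler \w{****}, so it is possible iff that cell is the original $q$.
Hence $G$ holds iff $x_6$ is original, and again the formula says that both faces
are copies.
\end{example}

\begin{example}[$p=4$]
Let $G=\dia{\uns^2}\dia{\simi^3}\dia{\res_3}\dia{d^+}\top$, and take the
$\lan{\{\uns,\simi,\res\}}$-formula
\[
\dia{a^+b^+}\bigl(\neg\dia{a^-c^+}G\wedge\neg\dia{\simi^1}\dia{b^-c^+}G\bigr).
\]
The first modality chooses $q$ or one of its copies. From a copy, the steps
$a^-c^+$ pass through \w{1*00} and \w{1**0} in the same patch. The first three
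moves of $G$ then give the traces $a^+a^-b^+c^+$, $a^+a^-c^+b^+$ and $a^+a^-c^+$.
The resulting path ends in that patch's copy of $z_1$ if there is one, and in the
original $z_1$ otherwise. Only from the original can $d$ start. So the first
conjunct holds iff the patch contains a copy of $z_1$, and symmetrically the
second holds iff it contains a copy of $z_2$. From the original $q$ all moves can
be made in the cube, so both conjuncts fail.
\end{example}

\begin{example}[$p=5$]\label{ex:five}
A path ending in \w{**0} satisfies $T=\dia{d^+}\top$ iff its index is $1$. Take
\[
\dia u\bigl(\Diamond T\wedge\Diamond\neg T\bigr),\quad\text{where}\quad
\begin{cases}
u=a^+a^-b^+c^+,\ \ \Diamond=\dia{\sub^2}\dia{\sub^3}\dia{\res_2},&\text{or}\\
u=b^+c^+,\ \ \Diamond=\dia{a^+}\dia{\simi^2}\dia{\res_2}.
\end{cases}
\]
This lies in $\lan{\{\sub,\res\}}$ or $\lan{\{\simi,\res\}}$, respectively. In
both cases $\dia u$ chooses an option $(c,S)$ but no index. Then $\Diamond$
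produces a path through \w{***}, with an arbitrary index $i\in S$, and restricts
it to end in \w{**0}. So the formula says that some option $(c,S)$ has both $1$
and another index in $S$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{th:spectrum}]
($\Leftarrow$) If $J\subseteq I$, every $I$-bisimulation is a $J$-bisimulation.
In the other two cases ${\bis I}\subseteq{\bis\emptyset}\subseteq{\bis J}$ by
Proposition~\ref{prop:collapse}.

($\Rightarrow$) Suppose all three conditions fail. Then there is a clause
$\theta\in J\setminus I$, and $J$ contains $\sub$ or both of $\simi$ and $\res$.
Choose $p$ from the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|r|c|c|c|c|}
\hline
$\theta$ & $\sub$ & $\simi$ & $\uns$ & $\res$\\
\hline
$\sub\in J$ & 1 & 2 & 3 & 5\\
$\simi,\res\in J$ & 1 & 2 & 4 & 5\\
\hline
\end{tabular}
\end{center}
Since $\theta\notin I$, Propositions~\ref{prop:patterns} and~\ref{prop:five} give
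$\X_p\bis I\Y_p$. Examples~\ref{ex:one}--\ref{ex:five} give an $\lan J$-formula
that distinguishes them. By Theorem~\ref{th:modal}, they are not $J$-bisimilar.
\end{proof}

\begin{remark}\label{rem:correction}
Theorem~\ref{th:spectrum} departs from \cite[Figure~3]{ZGZ} in two respects.
First, that figure conjectures that adding $\res$ to $\{\sub\}$ or to
$\{\sub,\uns\}$ changes nothing. The pair $\X_5,\Y_5$ refutes this, being
hp-bisimilar but not hshp-bisimilar.

Second, Theorems~5.4 and~5.5 of \cite{ZGZ} state that adding $\uns$ to $\{\sub\}$
or to $\{\sub,\res\}$ changes nothing. The pair $\X_3,\Y_3$ refutes both, being
hqhp-bisimilar but not $\{\sub,\uns\}$-bisimilar. The proofs there rely on the
step that $\alpha\mathrel{\uns^\ell}\alpha'\mathrel{\sub^\ell}\alpha''$ forces
$\alpha''=\alpha$. This fails when a valley has two fillers, as happens in
Example~\ref{ex:three}. The modal characterisations and strict inclusions of
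\cite{ZGZ} are unaffected.
\end{remark}

\end{document}
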